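\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title[Deleting a parallelogram]{Deleting a parallelogram: an elementary proof that suspension Anosov flows are almost equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Minakawa's theorem that the suspension flows of all matrices in $\SL$ of trace at least $3$ are almost equivalent, and of its quantitative form due to Dehornoy and Shannon. Given a positive matrix $W$, we delete one parallelogram from the torus and close the hole. The first-return map of $W$ to what remains is an explicit piecewise affine homeomorphism, and a maximum principle shows that it is conjugate to $\mat1101W$. The proof uses no Fried sums, no Euler characteristics and no pseudo-Anosov theory.
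\end{abstract}

\maketitle

\section{Introduction}

The suspension of a homeomorphism $F$ of a surface $S$ is
\[
M_F=(S\times\R)/\bigl((p,s+1)\sim(Fp,s)\bigr),\qquad\text{with the flow }\Phi^\tau[p,s]=[p,s+\tau].
\]
An \emph{orbit equivalence} is a homeomorphism sending oriented orbits to oriented orbits. Two flows are \emph{almost equivalent} if they become orbit equivalent after the same finite number of periodic orbits is deleted from each. For matrices $A,A'\in\SL$ acting on $\R^2/\Z^2$, let $d(A,A')$ be the least such number for $M_A$ and $M_{A'}$. Put $X=\mat1101$ and $Y=\mat1011$, so that $XY=\mat2111$.

\begin{thm}[Minakawa]\label{A}
If $A\in\SL$ and $\tr A\ge3$, then $M_A$ is almost equivalent to $M_{XY}$.
\end{thm}

\subsection*{Known proofs}
Minakawa announced this theorem in talks \cite{M13}. Dehornoy and Shannon \cite{DS} wrote a proof and sharpened the result. For $W$ with positive entries and $Z\in\{X,Y\}$, they show that $M_{ZW}$ has a genus-one Birkhoff section with first-return map $W$, whose boundary lies on at most three orbits. Thus $d(W,ZW)\le3$. They deduce that $d(A,XY)\le 2\ell-4$ and $d(A,XY)\le2\tr A-5$, where $\ell$ is the length of a word in $X,Y$ conjugate to $A$.

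Their proof builds a pair of pants in $M_{ZW}$, makes it transverse to the flow, and resolves its intersections with a fibre. The genus is found by blowing up the boundary orbits, computing an Euler characteristic and counting boundary circles. The return map is linearized using Fried's theorem that it is pseudo-Anosov \cite{Fri} and the classification of such maps on the torus. Its matrix is then found by following curves through the resolved surface.

Theorem~\ref{A} also follows, with no bound on the number of orbits, from Tsang's more general and more technical theorem on horizontal Goodman surgery \cite[Theorem 1.3 and Corollary 1.5]{T}. For the present state of the surrounding Christy--Fried--Ghys conjecture, see \cite{BST}.

\subsection*{What is new}
We give a new proof of the Dehornoy--Shannon theorem, in the following form.

\begin{thm}\label{B}
Let $W\in\SL$ have positive entries, and let $(Z,e)$ be $(X,(1,0))$ or $(Y,(0,1))$. Let $\Gamma'\subset M_{ZW}$ consist of the orbits of the fixed points $j(ZW-I)^{-1}e$, $j=0,1,2$.
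\begin{enumerate}
\item[(a)] There is an orbit equivalence $M_W\setminus\Gamma\to M_{ZW}\setminus\Gamma'$, where $\Gamma$ consists of the orbits of the fixed points $0$ and $(W-I)^{-1}e$ and of one orbit of period two. The sets $\Gamma$ and $\Gamma'$ contain the same number of orbits, two or three.
\item[(b)] The equivalence can be chosen to send the punctured fibre $\{s=0\}$ onto the interior of a smooth Birkhoff section. This section has genus one, boundary on $\Gamma'$, and first-return map $W$.
\end{enumerate}
\end{thm}

The idea of using a parallelogram, and the orbits $\Gamma'$ up to a translation, come from Minakawa's construction as presented in \cite{DS}. We run that construction backwards: instead of adding a surface to the fibre of $M_{ZW}$, we delete a parallelogram from the fibre of $M_W$. In suitable coordinates the new return map is
\[
f=\pi'\circ W\circ\pi^{-1},\qquad \pi(x,y)=(x+\varphi,\,y),\qquad \pi'(x,y)=(x,\,y+\varphi),
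\]
for a single piecewise affine function $\varphi$. The new surface is a torus by construction, and the matrix of $f$ is read off from this formula (Section~\ref{s:model}). A maximum principle linearizes $f$ (Section~\ref{s:conj}), and the cross-section is just the graph of a function (Section~\ref{s:sec}). This proves (a), quoting only invariance of domain.

Theorem~\ref{A} follows from (a) and the classical normal form for matrices in $\SL$. We also obtain a slightly better distance bound (Section~\ref{s:end}). Part (b) is a smoothing statement that is not needed for these results. It is proved in Section~\ref{s:smooth}.

\section{The map $f$}\label{s:model}

Conjugation by $\mat0110$ exchanges $X$ and $Y$ and preserves positivity, so we may assume $Z=X$. Write $W=\mat abcd$ and $t=a+d$. Since $ad=bc+1\ge2$, we have $t\ge3$. Put $A=XW=\mat{a+c}{b+d}cd$.

\subsection*{Coordinates}
Let
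\[
e_1=(-1,1),\qquad e_2=\tfrac1c(a+1,d+1),\qquad e_2'=e_2+(1,0).
\]
The linear map $(x,y)\mapsto(y,ty-x)$ has trace $t$ and determinant $1$, and sends $e_1$ to $ae_1+ce_2$. So its matrix in the basis $(e_1,e_2)$ is $W$. The same computation applies to $A$, with $a+c$ in place of $a$. We may therefore take
\begin{align*}
W(x,y)&=(y,\,ty-x)&&\text{on }\ T=\R^2/(\Z e_1+\Z e_2),\\
A(x,y)&=(y,\,(t+c)y-x)&&\text{on }\ T'=\R^2/(\Z e_1+\Z e_2').
\end{align*}
We use the same letters for sets and maps in the plane and in these tori. Define
\[
w=\tfrac1{t-2}(1,1),\qquad u=w+(1,0),\qquad v=w+(0,1).
\]
Then $Wu=w$ and $Ww=v=u+e_1$. Our parallelogram and its image are
\[
Q=\{\alpha u+\beta w:0\le\alpha,\beta\le1\},\qquad Q'=WQ=\{\alpha w+\beta v:0\le\alpha,\beta\le1\}.
\]

\subsection*{The parallelograms form an annulus}
The $e_1$-periodic function
\[
g(x,y)=\tfrac{t-2}2(x+y)-\tfrac t2\dist(y-x,2\Z)
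\]
equals $(t-1)y-x=\beta$ on $Q$, and equals $(t-1)x-y=\alpha$ on $Q'$. Thus $B=\{0\le g\le1\}$ is the zigzag strip $(Q\cup Q')+\Z e_1$, in which the parallelograms meet along their sides parallel to $w$.

\begin{lem}\label{l:annulus}
We have $g(p+e_2)\ge g(p)+1$ for all $p$. The annulus $B/\Z e_1$ embeds in $T$, except that its boundary points $0$ and $u+w$ may be identified.
\end{lem}

\begin{proof}
Let $\mu=\min(a,d)$, so that $t\mu=\mu^2+bc+1$. Translation by $e_2$ adds $(t+2)/c$ to $x+y$ and $(d-a)/c$ to $y-x$. Hence
\[
g(p+e_2)-g(p)\ \ge\ \frac{t^2-4-t|a-d|}{2c}=\frac{t\mu-2}{c}=b+\frac{\mu^2-1}{c}\ \ge\ 1 .
\]
If equality holds throughout, then $b=\mu=1$, so $|a-d|=c$, and $\dist(y-x,2\Z)$ must rise from $0$ at $p$ to $1$ at $p+e_2$. So if $p$ and $p+ne_2$ both lie in $B$ with $n\ge1$, then $n=1$, $p\in\Z e_1$ and $p+e_2\in u+w+\Z e_1$.
\end{proof}

Write $B^\circ\subset T$ for the open annulus $\{0<g<1\}$.

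\subsection*{Two collapses}
By Lemma~\ref{l:annulus} there is a continuous piecewise affine function $\varphi\colon\R^2\to\R$ which equals $g$ on $B$, equals $1$ between $B$ and $B+e_2$, and satisfies
\[
\varphi(p+e_1)=\varphi(p),\qquad\varphi(p+e_2)=\varphi(p)+1 .
\]
Set $\pi(p)=p+(\varphi(p),0)$ and $\pi'(p)=p+(0,\varphi(p))$. For $0\le\alpha,\beta\le1$ this gives
\begin{equation}\label{e:table}
\begin{aligned}
\pi(\alpha u+\beta w)&=(\alpha+\beta)u,&\qquad \pi'(\alpha u+\beta w)&=\alpha u+\beta v,\\
\pi(\alpha w+\beta v)&=\alpha u+\beta v,&\qquad \pi'(\alpha w+\beta v)&=(\alpha+\beta)v.
\end{aligned}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.72,font=\small]
\begin{scope}[xshift=-6.6cm]
\draw[fill=black!6] (0,0)--(2,1)--(3,3)--(1,2)--cycle;
\draw[very thick] (0,0)--(4,2);
\node at (1.5,1.5) {$\pi Q'$}; \node at (3,.9) {$\pi Q$};
\end{scope}
\draw[->] (-.7,1.3)--node[above]{$\pi$}(-2,1.3);
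\draw[fill=black!22] (0,0)--(2,1)--(3,2)--(1,1)--cycle;
\draw[fill=black!6] (0,0)--(1,1)--(2,3)--(1,2)--cycle;
\node[below] at (0,0) {$0$}; \node[below right] at (2,1) {$u$};
\node[above left] at (1,2) {$v$}; \node at (1.6,1.6) {$w$};
\fill (1,1) circle (1.6pt);
\node[right] at (3,2) {$Q$}; \node[right] at (2,3) {$Q'$};
\draw[->] (4,1.3)--node[above]{$\pi'$}(5.3,1.3);
\begin{scope}[xshift=6cm]
\draw[fill=black!22] (0,0)--(2,1)--(3,3)--(1,2)--cycle;
\draw[very thick] (0,0)--(2,4);
\node at (1.5,1.5) {$\pi'Q$}; \node at (.7,3.1) {$\pi'Q'$};
\end{scope}
\end{tikzpicture}
\caption{The map $\pi$ collapses $Q$ horizontally, and $\pi'$ collapses $Q'$ vertically.}
\end{figure}

These maps have three properties.

\smallskip\noindent
\textbf{(P1)} \emph{They descend to maps $T\to T'$. In the bases $(e_1,e_2)$ and $(e_1,e_2')$, the map $\pi$ acts on the lattices by $I$, and $\pi'$ acts by $X$.}

Indeed, both commute with translation by $e_1$, while $\pi(p+e_2)=\pi(p)+e_2'$ and $\pi'(p+e_2)=\pi'(p)+e_1+e_2'$. In particular each is at bounded distance from a linear isomorphism, and so is proper.

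\smallskip\noindent
\textbf{(P2)} \emph{They are onto. The nontrivial fibres of $\pi$ are the horizontal chords of the lattice translates of $Q$. Those of $\pi'$ are the vertical chords of the translates of $Q'$.}

Indeed, $\pi$ maps each horizontal line properly to itself, with slope $0$ in the translates of $Q$, slope $t$ in those of $Q'$, and slope $1$ elsewhere. The argument for $\pi'$ is symmetric.

\smallskip\noindent
\textbf{(P3)} \emph{As maps $T\to T'$, we have $\pi'=\pi$ outside $B^\circ$, and $\pi'=\pi\circ W$ on $Q$.}

The first identity holds because $\pi'-\pi=\varphi e_1$ and $\varphi$ is an integer outside $B^\circ$. The second is contained in \eqref{e:table}.

\smallskip
The map $W$ sends the horizontal chords of $Q$ onto the vertical chords of $Q'$. So it sends the fibres of $\pi$ onto those of $\pi'$. Proper surjections of the plane are quotient maps, so there is a unique homeomorphism $f$ of $\R^2$ with
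\begin{equation}\label{e:f}
f\circ\pi=\pi'\circ W .
\end{equation}
By (P1), $f$ descends to $T'$ and acts on its lattice by $XW=A$. In other words, $f-A$ is periodic.

\section{The map $f$ is conjugate to $A$}\label{s:conj}

\begin{lem}\label{l:conj}
There is a homeomorphism $H$ of $\R^2$, commuting with translation by $e_1$ and $e_2'$, such that $H\circ f=A\circ H$.
\end{lem}

\begin{proof}
We first show that two distinct $f$-orbits in $\R^2$ cannot stay at bounded distance. Outside the parallelograms that the maps collapse, $D\pi$ is $I$ or $\mat t{-1}01$, and $D\pi'$ is $I$ or $\mat10{-1}t$. So $f$ is piecewise affine, and its linear parts $D\pi'\,W\,(D\pi)^{-1}$ are of the form $\mat01{-\sigma}\tau$ with
\[
(\sigma,\tau)\in\bigl\{(1,\,t),\ \ (\tfrac1t,\,t-\tfrac1t),\ \ (t,\,t^2-1),\ \ (1,\,t^2-2)\bigr\}.
\]
Since $t\ge3$, these four pairs, and hence all their convex combinations, satisfy
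\begin{equation}\label{e:dom}
\sigma>0,\qquad\tau\ge\tfrac32(1+\sigma).
\end{equation}
Integrating along a segment shows that $f(z)-f(z')$ is the image of $z-z'$ under a convex combination of the four matrices. We can therefore write $f^n(z)-f^n(z')=(\Delta_{n-1},\Delta_n)$ for all $n\in\Z$, where
\[
\tau_n\Delta_n=\Delta_{n+1}+\sigma_n\Delta_{n-1}
\]
and $(\sigma_n,\tau_n)$ satisfies \eqref{e:dom}. This gives $\sup|\Delta_n|\le\frac23\sup|\Delta_n|$. If the supremum is finite, it is zero and $z=z'$.

Now we use Franks's construction of a semiconjugacy \cite{Fra}. Split the periodic map $f-A$ as $P_++P_-$ along the expanding and contracting eigenlines of $A$, and put
\[
H=\mathrm{id}+\sum_{n\ge0}A^{-n-1}P_+\circ f^n-\sum_{n\ge1}A^{n-1}P_-\circ f^{-n}.
\]
The series converge uniformly, so $H-\mathrm{id}$ is continuous and periodic. Shifting the indices gives $H\circ f=A\circ H$. If $H(z)=H(z')$, then $H(f^nz)=H(f^nz')$ for all $n\in\Z$. The two orbits then stay at bounded distance, so $z=z'$. Thus $H$ is injective and proper, and it is a homeomorphism by invariance of domain.
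\end{proof}

\section{The map $f$ is a first-return map of $M_W$}\label{s:sec}

We now work in the tori. Let $V=\{0,u+w,u,w\}\subset T$ be the set of vertices of $Q$. The map $W$ fixes $0$ and $u+w$, and exchanges $u$ and $w$. Let $\Gamma\subset M_W$ be the suspension of $V$. Put
\[
V'=\pi(V)=\{0,u,2u\},\qquad S=T'\setminus V',\qquad N=T\setminus(\inte Q\cup V).
\]
Let $E$ be the union of the two open sides of $Q$ parallel to $u$. Since $v=u$ in $T$, the set $WE$ is the union of the two open sides parallel to $w$. By (P2) and \eqref{e:table}, $\pi\colon N\to S$ is a proper surjection, hence a quotient map, and its only identifications are $p\sim Wp$ for $p\in E$.

\begin{lem}\label{l:sec}
The flow on $M_W\setminus\Gamma$ is orbit equivalent to the suspension of $f|_S$.
\end{lem}

\begin{proof}
The closures of $E$ and $WE$ meet only in $V$. So
\[
h(p)=\frac{\dist(p,WE)}{\dist(p,E)+\dist(p,WE)}
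\]
is a continuous function $N\to[0,1]$, equal to $1$ exactly on $E$ and to $0$ exactly on $WE$. Let
\[
\Sigma=\{[p,h(p)]:p\in N\}\subset M_W\setminus\Gamma
\]
be its graph. Since $[p,1]=[Wp,0]$, the map $p\mapsto[p,h(p)]$ makes the same identifications as $\pi$. Thus $\iota(\pi p)=[p,h(p)]$ defines a continuous bijection $\iota\colon S\to\Sigma$.

For $p\notin V$, the orbit $s\mapsto[p,s]$ meets $\Sigma$ exactly at the times
\[
s_n=n+h(W^np)\in[n,n+1],\qquad\text{for those $n$ with }W^np\notin\inte Q.
\]
No two consecutive indices are omitted, because $Q'\cap\inte Q=\emptyset$. So these times form a discrete set, unbounded in both directions.

Let $p\in N$. We compute the first return of $\iota(\pi p)$ to $\Sigma$, and the return time $r(p)$. The point $q=Wp$ is not in $\inte Q'$, so at least one of the following cases holds.
\begin{enumerate}
\item[(i)] $q\notin B^\circ$. Then $p\notin E$, because $WE\subset B^\circ$, and so $s_0<1\le s_1$. Thus $r(p)=s_1-s_0$, and the return point is $\iota(\pi q)$.
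\item[(ii)] $q\in Q$. Then $s_2$ is defined and exceeds $s_0$. The time $s_1$ is omitted if $q\in\inte Q$, equals $s_0$ if $q\in WE$, and equals $s_2$ if $q\in E$. Thus $r(p)=s_2-s_0$, and the return point is $\iota(\pi Wq)$.
\end{enumerate}
By (P3) and \eqref{e:f}, in both cases the return point is $\iota(\pi'q)=\iota(f\pi p)$. Each case defines a closed subset of $N$ on which $r$ is continuous. So $r$ is continuous on $N$. It depends only on $\iota(\pi p)$, and therefore descends to a continuous function $r\colon S\to(0,\infty)$.

It follows that
\[
[z,s]\longmapsto\Phi^{s\,r(z)}\iota(z),\qquad z\in S,\quad 0\le s\le1,
\]
is a continuous bijection from the suspension of $f|_S$ to $M_W\setminus\Gamma$ that preserves oriented orbits. It is a homeomorphism by invariance of domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(a)]
Combine Lemmas~\ref{l:conj} and~\ref{l:sec}. It only remains to name the deleted orbits. In the plane, $(W-I)(u+w)=e_1$. By \eqref{e:table} and \eqref{e:f}, $f(ju)=jv=ju+je_1$ for $j=0,1,2$, so $(A-I)H(ju)=je_1$. Finally, by (P2), $\pi$ induces a bijection from the $W$-orbits in $V$ to the points of $V'$.
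\end{proof}

\section{Minakawa's theorem and the distance bounds}\label{s:end}

We use the classical fact that every $A\in\SL$ with $\tr A\ge3$ is conjugate to a product of the matrices $X$ and $Y$ in which both occur; see for instance \cite[Proposition 4.3]{D}. After a cyclic permutation, this product has the form $Z_n\cdots Z_1XY$ with $n\ge0$ and $Z_i\in\{X,Y\}$.

\begin{proof}[Proof of Theorem~\ref{A}]
Each $W_i=Z_i\cdots Z_1XY$ has positive entries. By Theorem~\ref{B}(a), $M_{W_{i-1}}$ is almost equivalent to $M_{W_i}$ for $1\le i\le n$. Almost equivalences can be composed, by deleting from the middle flow the union of the two finite sets of orbits.
\end{proof}

Since $\tr XW=\tr W+c$ and $\tr YW=\tr W+b$, the traces of the $W_i$ increase strictly. This gives $n\le\tr A-3$. It also gives the other form of Minakawa's theorem stated in \cite{DS}: if $\tr A>3$, then $M_A$ is almost equivalent to some $M_{A'}$ with $3\le\tr A'<\tr A$.

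\begin{cor}
If the word $Z_n\cdots Z_1$ has $k$ maximal blocks of equal letters, then $d(A,XY)\le n+k$. In particular, with $\ell=n+2$, we have $d(A,XY)\le2\ell-4\le2\tr A-6$.
\end{cor}

\begin{proof}
The case $n=0$ is trivial. Otherwise the first step deletes two orbits, because $XY$ has only one fixed point. At step $i\ge2$ the orbit of $0$ in $M_{W_{i-1}}$ has already been deleted, so at most two new orbits are needed. If $Z_i=Z_{i-1}$, the orbit of $(W_{i-1}-I)^{-1}e$ has also been deleted, so at most one is needed. The total is at most $2+(n-1)+(k-1)$.
\end{proof}

For example, $d(X^jY,XY)\le j$, where the word-length bound of \cite{DS} is $2j-2$.

\section{Complement: the smooth Birkhoff section}\label{s:smooth}

A \emph{Birkhoff section} is an immersed compact surface whose interior is embedded and transverse to the flow, whose boundary circles cover periodic orbits, and which meets every orbit segment of some fixed length. Return to the notation of Sections~\ref{s:model}--\ref{s:sec}. By part (a), the punctured fibre of $M_W$ is already a topological cross-section of $M_A\setminus\Gamma'$ with return map $W$. To prove (b), we slide it along the flow until it is smooth and is a union of helicoids near $\Gamma'$. Smoothings of this kind are standard (see \cite[\S2.2]{ABM}), but we include a proof.

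\begin{proof}[Proof of Theorem~\ref{B}(b)]
Use $H$ to identify $f$ with $A$. The function $h$ induces a continuous map $\theta\colon S\to\R/\Z$, the height of $\iota$, and $\theta\circ A=\theta+r$ modulo $1$.

Near a vertex of $Q$, the functions $h$ and $r$ on $N$ depend only on the direction from that vertex. So $r$ takes all its values on a compact set, and $0<\inf r\le\sup r<\infty$. Going counterclockwise through a sector of $N$, the function $h$ runs from $0$ to $1$ at the vertices $0$ and $u+w$, and from $1$ to $0$ at $u$ and $w$. So around each puncture of $S$, the map $\theta$ has a degree $m\in\{1,2,-2\}$.

For a continuous $\xi\colon S\to\R$, replacing $\iota(z)$ by $\Phi^{\xi(z)}\iota(z)$ replaces $\theta$ by $\theta+\xi$ and $r$ by
\[
r_\xi=r+\xi\circ A-\xi .
\]
If $\inf r_\xi>0$, the result is again a cross-section with first-return map $A$.

\smallskip
\emph{Step 1: a model at a puncture.}
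On a small disc around the puncture, take positively oriented eigencoordinates $z$ for $A$, with polar angle $\vartheta\in\R/\Z$. Since $A$ preserves each quadrant, $\vartheta\circ A=\vartheta+\delta(\vartheta)$ with $|\delta|<\frac14$ and $1+\delta'>0$. Let $\xi_0$ be a real lift of the degree-zero map $m\vartheta-\theta$. Then $r_{\xi_0}=j+m\delta$ for an integer $j$. In particular $\xi_0\circ A-\xi_0$ is bounded.

Every $z$ near the puncture reaches a fixed compact annulus $K$, without leaving the disc, in $O(\log(1/|z|))$ iterates of $A$ or of $A^{-1}$. Hence
\begin{equation}\label{e:log}
\xi_0(z)=O(\log(1/|z|)).
\end{equation}
The disc also contains orbit segments of arbitrarily large length $L$ with both ends in $K$. Along such a segment the sums of $r_{\xi_0}-r$ and of $\delta$ telescope and are $O(1)$. So $jL\ge L\inf r-O(1)$. Thus $j\ge1$ and $r_{\xi_0}\ge\frac12$.

\smallskip
\emph{Step 2: patching.}
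Let $\psi\colon\R\to[0,1]$ be Lipschitz, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\eta>0$ put $\kappa(z)=\psi(\eta\log\log(1/|z|))$ and $\xi=\kappa\xi_0$, extended by zero. Then
\[
r_\xi=(1-\kappa)\,r+\kappa\,r_{\xi_0}+(\kappa\circ A-\kappa)\,(\xi_0\circ A).
\]
We have $\kappa(Az)-\kappa(z)=O(\eta/\log(1/|z|))$, so the last term is $O(\eta)$ by \eqref{e:log}. Hence $\inf r_\xi>0$ for small $\eta$. Do this at each puncture, and then make $\theta+\xi$ smooth by a uniformly small, compactly supported change of $\xi$. After renaming, $\theta$ and $r$ are smooth, $\inf r>0$, and near each puncture $\theta=m\vartheta$ and $r=j+m\delta(\vartheta)$.

\smallskip
\emph{Step 3: the section.}
Fix $0<\varepsilon<\inf r$ and a smooth nondecreasing $\chi\colon[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Use the orbit equivalence
\[
M_A\setminus\Gamma'\to M_W\setminus\Gamma,\qquad[z,s]\mapsto\Phi^{\varepsilon s+\chi(s)(r(z)-\varepsilon)}\iota(z)\quad(0\le s\le1).
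\]
It pulls the height function of $M_W$ back to the smooth function
\[
\Theta[z,s]=\theta(z)+\varepsilon s+\chi(s)(r(z)-\varepsilon)\in\R/\Z ,
\]
and $\partial_s\Theta\ge\varepsilon$. So the preimage $\{\Theta=0\}$ of the punctured fibre is a smooth surface transverse to the flow. It meets every orbit segment of length $1/\varepsilon$ outside $\Gamma'$.

Near $\Gamma'$, the function $\Theta$ does not depend on $|z|$, and $\partial_\vartheta\Theta=m(1+\chi\delta')\ne0$. There the surface is a finite union of sheets $(\rho,s)\mapsto[\rho e^{2\pi i\vartheta(s)},s]$, with $\vartheta(s)$ smooth. These extend to $\rho=0$ as immersions, and their boundaries cover the orbits of $\Gamma'$. The closure of the surface is therefore a Birkhoff section. Its interior is a copy of $T\setminus V$, on which the first-return map is $W$.
\end{proof}

As in \cite{DS}, the section has four boundary circles on three orbits, or three circles on two orbits when $0=u+w$ in $T$.

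\end{document}
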